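\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\tb}{\bar t}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tdist}{tdist}

\title[Independent generators by relabeling]{Independent generators for uniform endomorphisms\\ by relabeling inverse images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman and Rudolph proved that a uniformly $p$-to-one endomorphism is conjugate to the one-sided Bernoulli shift on $p$ equally likely symbols if and only if it has a generating function that is tree very weak Bernoulli or, equivalently, tree finitely determined. We give a short self-contained proof. Every labeling of inverse images yields an i.i.d.\ process. We show that the tree very weak Bernoulli condition lets one change any labeling on a small set so that it nearly generates. The change is made in a single step, on a Rokhlin tower that can be recognized from the new labels.
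\end{abstract}

\maketitle

\section{Introduction}

The isomorphism theory that began with Ornstein \cite{O} recognizes the two-sided Bernoulli shifts by two properties of processes, very weak Bernoulli and finitely determined. Hoffman and Rudolph \cite{HR} found one-sided counterparts of both, in which the name of a point is written on its tree of inverse images. The purpose of this note is to derive their theorem directly from the definitions.

Fix $p\ge2$. A measure-preserving map $T$ of a Lebesgue probability space $(X,\F,\mu)$ is \emph{uniformly $p$-to-one} if almost every point has exactly $p$ preimages, each of conditional probability $1/p$. (The definition in \cite{HR} also asks for entropy $\log p$. We never use this.) The model is the \emph{standard endomorphism} $(B,\sigma,\beta)$, the left shift on $B=\{0,\dots,p-1\}^{\mathbb N}$ with uniform product measure. The main result of \cite{HR}, their Theorem~5.5, says that $T$ is conjugate to $\sigma$ exactly when some generating function is tree very weak Bernoulli, and exactly when some generating function is tree finitely determined. It is Theorem~\ref{main} below.

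Here is the idea. Any measurable way $K$ of numbering the $p$ preimages of each point gives an i.i.d.\ process $K\circ T^i$, so the only problem is to make this process generate. Suppose we wish to recover a function $u$. We match most trees of inverse images, through $n$ levels, with the tree of one fixed point $y$, and we carry the labels of that tree back along the matchings, over a Rokhlin tower. The new labels then tell us which node of the tree of $y$ we are matched with, and hence the approximate value of $u$. Two observations make this a proof.
\begin{itemize}
\item We match the names of the pair $(u,K)$, and not just those of $u$. This forces the new labeling to be close to the old one.
\item We build the tower from a counter that consults the labels only at points outside the tower. Relabeling does not disturb the counter, so the new labels also tell us where we are in the tower.
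\end{itemize}
The Baire category theorem then produces a labeling that generates.

Section~\ref{vwb} contains the definitions and shows that the tree very weak Bernoulli condition passes from one generating function to all functions. Section~\ref{fd} shows that it implies tree finitely determined. Section~\ref{relabel} constructs the conjugacy and does not depend on Section~\ref{fd}. Section~\ref{iso} proves the remaining implication and assembles the theorem. We use without proof only the basic facts about Lebesgue spaces \cite{Rok} and the theorems of Lusin and Baire.

We know of two earlier routes to the theorem. Hoffman and Rudolph develop a theory of one-sided joinings and their composition, compare two weak topologies on processes, and prove a strong Rokhlin lemma and a copying lemma. They combine these with the tree finitely determined property in the category scheme of Burton and Rothstein \cite{BR}. Jong \cite{J} extends the criterion to preimages of unequal weights and proves it twice. One proof uses joinings. The other, based on his joint work with del Junco on the uniform case, follows Ornstein's original argument, after setting up tree adapted factors, a tree ergodic theorem and a strong Rokhlin lemma. Our construction of the conjugacy takes place entirely on $X$. It needs no joinings, no ergodic theorem, no tower independent of a partition, no copying of distributions and no form of finite determination. For particular maps, explicit conjugacies were found by Parry \cite{P} and Leuridan \cite{L1}; see \cite{L2} for an account of the toral case.

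Several ingredients are borrowed. Lemma~\ref{all} is a version of \cite[Lemma~2.5]{HR}, and Section~\ref{fd} is essentially the argument of \cite[Lemma~4.4]{HR}. Transporting names along tree automorphisms over a tower also occurs in the copying lemma of \cite{HR}. Changing independent variables by tree automorphisms so as to approach a fixed name is the mechanism of Vershik's standardness criterion \cite{V,ES}, where stationarity is not required. The use of category goes back to \cite{BR}. Our counter is an automaton with a synchronizing word, a device familiar from the coding of Markov chains \cite{Ros,AGW,AMT}, and leaving markers intact while recoding between them is an idea of Keane and Smorodinsky \cite{KS}. What we contribute is the combination of the two observations above, in Lemmas~\ref{tower} and~\ref{key}, and a proof that tree finitely determined implies tree very weak Bernoulli which does not pass through the conjugacy.

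\section{Tree very weak Bernoulli}\label{vwb}

Throughout, $(X,T,\mu)$ is uniformly $p$-to-one and all functions are measurable. Images and preimages of null sets under $T$ are null, so we may discard a null set together with all of its images and their preimages. We do so without comment.

A \emph{labeling} is a function $K:X\to\{0,\dots,p-1\}$ that is one-to-one on almost every fiber $T^{-1}x$. Labelings exist: they are the independent complements, in the sense of \cite{Rok}, of the partition into fibers. Given $K$, let $T_ax$ be the preimage of $x$ with label $a$. For a word $v=v_1\cdots v_j$ of length $|v|=j$ put $T_v=T_{v_j}\circ\dots\circ T_{v_1}$. Thus $T_{vw}x=T_w(T_vx)$, and the points $T_vx$ with $|v|=j$ are the $p^j$ points of $T^{-j}x$. Uniformity says that for bounded $\varphi$ and $E\in\F$,
\begin{equation}\label{avg}
\int_E p^{-j}\sum_{|v|=j}\varphi(T_vx)\,d\mu(x)=\int_{T^{-j}E}\varphi\,d\mu .
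\end{equation}
In particular $K$ is uniformly distributed and independent of $T^{-1}\F$. So the variables $K\circ T^i$, $i\ge0$, are i.i.d., and $x\mapsto(K(T^ix))_{i\ge0}$ is a factor map onto the standard endomorphism.

For a function $f$ let $\F_f$ be the $\sigma$-algebra generated by the $f\circ T^i$, $i\ge0$. We say that $f$ \emph{generates} if $\F_f=\F$. If $K$ generates, the factor map above is a conjugacy. Conversely, the zeroth coordinate of a conjugacy is a generating labeling. Hence \emph{$T$ is conjugate to $\sigma$ if and only if it has a generating labeling.}

Our functions take values in compact metric spaces of diameter at most $1$, and every such metric is denoted by $d$. Finite sets carry the discrete metric. A function $f:X\to R$ is \emph{tree adapted} if it is one-to-one on almost every fiber. Let $\T$ be the set of nonempty words. A \emph{name} is an element of $R^{\T}$, and the \emph{$f$-name of $x$} is
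\[
\T^f_x(v)=f(T_vx).
\]
Let $\A_n$ be the finite group of \emph{tree automorphisms} of depth $n$. These are the length-preserving permutations $A$ of the words of length at most $n$ such that $Aw$ is a prefix of $Av$ whenever $w$ is a prefix of $v$. For names $h,h'$ set
\[
\tb_n(h,h')=\min_{A\in\A_n}\frac1n\sum_{0<|v|\le n}p^{-|v|}\,d\big(h(v),h'(Av)\big).
\]
This is a continuous pseudometric on $R^\T$, bounded by $1$. A change of labeling composes each name $\T^f_x$ with a tree automorphism, so it does not affect $\tb_n$.

\begin{definition}[\cite{HR}]
A tree adapted function $f$ is \emph{tree very weak Bernoulli} (tree v.w.B.) if for every $\eps>0$ and all large $n$ there is a set $G$ with $\mu(G)>1-\eps$ such that $\tb_n(\T^f_x,\T^f_y)<\eps$ for all $x,y\in G$.
\end{definition}

It is convenient to work with the mean distance, defined for any $f$ by
\[
\Delta_n(f)=\iint\tb_n(\T^f_x,\T^f_y)\,d\mu(x)\,d\mu(y).
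\]
By Fubini's theorem there is, for each $n$, a positive measure set of points $y$ with
\begin{equation}\label{center}
\int\tb_n(\T^f_x,\T^f_y)\,d\mu(x)\le\Delta_n(f).
\end{equation}
A tree adapted $f$ is tree v.w.B.\ if and only if $\Delta_n(f)\to0$. Indeed, a set $G$ as in the definition gives $\Delta_n(f)\le3\eps$. Conversely, for $y$ as in \eqref{center}, the set $G=\{x:\tb_n(\T^f_x,\T^f_y)<\eps/2\}$ has measure at least $1-2\Delta_n(f)/\eps$.

\begin{lemma}\label{all}
If $f:X\to R$ generates and $\Delta_n(f)\to0$, then $\Delta_n(g)\to0$ for every function $g$ on $X$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. As $f$ generates, $g(z)$ is a Borel function of the sequence $(f(T^iz))_{i\ge0}\in R^{\mathbb N}$. By Lusin's theorem this function is uniformly continuous on a compact set whose preimage $G\subset X$ has measure greater than $1-\eps$. So there are $s\ge1$ and $\delta>0$ such that, for all $z,z'$,
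\[
d\big(g(z),g(z')\big)\le\eps+\one_{G^c}(z)+\one_{G^c}(z')+\frac1\delta\sum_{i=0}^{s-1}d\big(f(T^iz),f(T^iz')\big).
\]
Let $A$ attain the minimum in $\tb_n(\T^f_x,\T^f_y)$. Apply the inequality to $z=T_vx$ and $z'=T_{Av}y$ for $s\le|v|\le n$, and sum with weights $p^{-|v|}/n$. If $w$ is $v$ with its last $i$ letters removed, then $T^iz=T_wx$ and $T^iz'=T_{Aw}y$, and each $w$ comes from at most $p^i$ words $v$. Hence each $i$ contributes at most $\delta^{-1}\tb_n(\T^f_x,\T^f_y)$. The omitted words, those with $|v|<s$, have total weight at most $s/n$. Since $A$ permutes the words of each length, we obtain
\[
\tb_n(\T^g_x,\T^g_y)\le\frac sn+\eps+\frac1n\sum_{0<|v|\le n}p^{-|v|}\big(\one_{G^c}(T_vx)+\one_{G^c}(T_vy)\big)+\frac s\delta\,\tb_n(\T^f_x,\T^f_y).
\]
Integrating and using \eqref{avg} gives $\Delta_n(g)\le s/n+3\eps+(s/\delta)\Delta_n(f)$. Thus $\limsup_n\Delta_n(g)\le3\eps$.
\end{proof}

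\begin{corollary}\label{standard}
If $T$ is conjugate to $\sigma$, then $\Delta_n(g)\to0$ for every function $g$ on $X$.
\end{corollary}

\begin{proof}
Define the maps $T_v$ by a generating labeling $K$. Then $\T^K_x(v)$ is the last letter of $v$, whatever $x$ is. So $\Delta_n(K)=0$, and Lemma~\ref{all} applies.
\end{proof}

\section{Tree finitely determined}\label{fd}

Let $(Y,S,\nu)$ be a second uniformly $p$-to-one endomorphism. Fix labelings of $X$ and $Y$, and let $f:X\to R$ and $g:Y\to R$. Write $\tdist(f,g)$ for the distance between the laws of $\T^f_x$ and $\T^g_y$, in a fixed metric for the weak* topology on the probability measures on $R^\T$. A coupling $\lambda$ of $\mu$ and $\nu$ is \emph{one-sided} if, for each $i$ and conditionally on $(T^ix,S^iy)$, each of $x$ and $y$ is uniformly distributed over its $p^i$ possible values. Put
\[
\tb(f,g)=\liminf_{n\to\infty}\ \inf_\lambda\int\tb_n(\T^f_x,\T^g_y)\,d\lambda(x,y),
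\]
where $\lambda$ ranges over the one-sided couplings. All we need to know about these couplings is that $\mu\times\nu$ is one of them.

\begin{definition}[\cite{HR}]
A tree adapted function $f:X\to R$ is \emph{tree finitely determined} (tree f.d.) if for every $\eps>0$ there is a $\delta>0$ such that $\tb(f,g)<\eps$ for all $(Y,S,\nu)$ and $g$ as above with $\tdist(f,g)<\delta$.
\end{definition}

One could require $g$ to be tree adapted here, or compare the laws of names only up to tree automorphisms. The proofs of Corollary~\ref{vwbfd} and Lemma~\ref{fdvwb} apply unchanged to these variants.

\begin{lemma}\label{tile}
For every name $h\in R^\T$ and every $n$ there is a name $h^*$ such that, for every uniformly $p$-to-one $(Y,S,\nu)$ and every $g:Y\to R$,
\[
\limsup_{N\to\infty}\int\tb_N(\T^g_y,h^*)\,d\nu(y)\le\int\tb_n(\T^g_y,h)\,d\nu(y).
\]
\end{lemma}

\begin{proof}
Let $h^*(vw)=h(w)$ whenever $|v|\in\{0,n,2n,\dots\}$ and $0<|w|\le n$. For $z\in Y$ let $A_z\in\A_n$ attain the minimum in $\psi(z)=\tb_n(\T^g_z,h)$. Given $y$, define a tree automorphism $n$ levels at a time by $A(vw)=A(v)A_{S_vy}(w)$, for $v$ and $w$ as above. With $k=\lfloor N/n\rfloor\ge1$, this automorphism shows that
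\[
\tb_N(\T^g_y,h^*)\le\frac nN+\frac1k\sum_{j=0}^{k-1}p^{-jn}\sum_{|v|=jn}\psi(S_vy).
\]
By \eqref{avg} the right side has integral $n/N+\int\psi\,d\nu$.
\end{proof}

Apply the lemma to $f$ with $h=\T^f_y$ as in \eqref{center}. The triangle inequality through $h^*$ gives
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\Delta_N(f)\le2\Delta_n(f)\qquad\text{for every }n.
\end{equation}

\begin{corollary}\label{vwbfd}
If $f$ is tree v.w.B., then $f$ is tree f.d.
\end{corollary}

\begin{proof}
Given $\eps$, use \eqref{center} to choose $n$ and $h$ with $\int\tb_n(\T^f_x,h)\,d\mu<\eps/2$. The function $\tb_n(\cdot,h)$ is continuous on $R^\T$. So there is a $\delta>0$ such that $\tdist(f,g)<\delta$ implies $\int\tb_n(\T^g_y,h)\,d\nu<\eps/2$. Apply Lemma~\ref{tile} to both $f$ and $g$. The product coupling and the triangle inequality through $h^*$ give $\tb(f,g)<\eps$.
\end{proof}

The converse needs a Rokhlin tower and is proved in Section~\ref{iso}.

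\section{The relabeling lemma}\label{relabel}

We begin with the tower. Its essential property is (iii): the base can still be found after the labels inside the tower have been changed in any way.

\begin{lemma}\label{tower}
Let $K$ be a labeling, $n\ge1$, $0<\eps<1$ and $\psi:X\to[0,1]$. There is a set $E\in\F$ such that
\begin{enumerate}
\item[(i)] $T^{-1}E,\dots,T^{-n}E$ are disjoint, and their union $W$ has measure greater than $1-\eps$;
\item[(ii)] $n\int_E\psi\,d\mu\le\int_X\psi\,d\mu$;
\item[(iii)] $E\in\F_{K'}$ for every labeling $K'$ that agrees with $K$ outside $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $L>(2n+1)/\eps$. We look for a counter $c:X\to\{0,\dots,L\}$ that obeys the rule
\begin{equation}\label{rule}
c(x)=\begin{cases}
c(Tx)+1&\text{if }c(Tx)<L,\\
L&\text{if }c(Tx)=L\text{ and }K(x)=0,\\
0&\text{if }c(Tx)=L\text{ and }K(x)\ne0.
\end{cases}
\end{equation}
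Thus the counter climbs to $L$ and waits there for a nonzero label.

For any labeling $K$ this rule has exactly one solution, and the solution is $\F_K$-measurable. Indeed, if $K(T^ix)=0$ for $m\le i<m+L$, the rule forces $c(T^mx)=L$, whatever $c(T^{m+L}x)$ may be. As the labels are i.i.d., almost every $x$ has infinitely many such $m$. Start from the value $L$ at one of these points $T^mx$ and apply the rule $m$ times. This determines $c(x)$ from the labels, which proves uniqueness. The result does not depend on $m$, since a run started at a larger such $m'$ has the value $L$ when it reaches $T^mx$. So it defines a solution.

Let $X_i=\{c=i\}$. For $0<i<L$ we have $X_i=T^{-1}X_{i-1}$, so $X_0,\dots,X_{L-1}$ have equal measure, at most $1/L$. Also $X_0=T^{-1}X_L\cap\{K\ne0\}$. Hence $\mu(X_0)=(1-1/p)\mu(X_L)$, and $\mu(X_L)\le2/L$. The $n$ sets
\[
E_r=\bigcup\{X_i:\ i\equiv r\ (\mathrm{mod}\ n),\ i+n<L\},\qquad 0\le r<n,
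\]
are disjoint, so one of them satisfies (ii). Call it $E$.

For $1\le j\le n$ the set $T^{-j}E$ is a union of sets $X_i$ with $0<i<L$ and $i\equiv r+j\pmod n$. So these $n$ sets are disjoint. Their union $W$ contains $X_i$ whenever $n\le i\le L-n$. Therefore $\mu(W^c)\le(2n+1)/L<\eps$, which is (i).

Finally, if $x\in W$ then $0<c(x)<L$, so $c(Tx)<L$ and the rule at $x$ does not involve $K(x)$. Hence, if $K'=K$ outside $W$, the same function $c$ obeys \eqref{rule} with $K'$ in place of $K$. By uniqueness $c$ is $\F_{K'}$-measurable, and (iii) follows.
\end{proof}

\begin{lemma}[relabeling lemma]\label{key}
Suppose that $\Delta_n(g)\to0$ for every function $g$ on $X$. Let $K$ be a labeling, $u:X\to[0,1]$ and $0<\eps<1$. There are a labeling $K'$ and an $\F_{K'}$-measurable function $u':X\to[0,1]$ with
\[
\mu(K\ne K')<\eps\qquad\text{and}\qquad\|u-u'\|_1<2\eps .
\]
\end{lemma}

\begin{proof}
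All the maps $T_v$ in this proof are those defined by $K$. Let $g=(u,K)$, with the maximum metric on $[0,1]\times\{0,\dots,p-1\}$. By \eqref{center} there are an $n$ and a point $y$ such that the function
\[
\psi(x)=\tb_n(\T^g_x,\T^g_y)
\]
has integral less than $\eps$. Take $E$ and $W$ from Lemma~\ref{tower}. For $x\in E$ let $A_x$ be the first element of $\A_n$, in some fixed order, that attains the minimum in $\psi(x)$. Each $z\in W$ can be written in exactly one way as $z=T_vx$ with $x\in E$ and $0<|v|\le n$. Define $g'=(u',K')$ by
\[
g'(T_vx)=g(T_{A_xv}\,y)\quad\text{on }W,\qquad g'=(0,K)\quad\text{outside }W.
\]

\emph{$K'$ is a labeling.} The set $W$ is a union of fibers. On $W$, the label $K'(T_vx)$ is the last letter of $A_xv$. Since $A_x$ maps the $p$ one-letter extensions of a word $w$ onto those of $A_xw$, the points of each fiber receive distinct labels.

\emph{$u'$ is $\F_{K'}$-measurable.} Let $z=T_vx\in T^{-j}E$, where $|v|=j$. The points $T^{j-1}z,\dots,Tz,z$ are the points $T_wx$ for the successive nonempty prefixes $w$ of $v$. Because $A_x$ respects prefixes, their new labels spell out $A_xv$:
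\[
A_xv=K'(T^{j-1}z)\cdots K'(Tz)\,K'(z).
\]
As $y$ is fixed, $u'(z)=u(T_{A_xv}\,y)$ is a function of these $j$ labels on $T^{-j}E$. The sets $T^{-j}E$ belong to $\F_{K'}$ by (iii), and $u'$ vanishes outside their union.

\emph{The change is small.} By \eqref{avg} and (ii),
\[
\int_Wd(g,g')\,d\mu=\int_E\sum_{0<|v|\le n}p^{-|v|}d\big(g(T_vx),g(T_{A_xv}\,y)\big)\,d\mu(x)=n\int_E\psi\,d\mu<\eps .
\]
Since $K'=K$ outside $W$ and $\mu(W^c)<\eps$, both estimates follow.
\end{proof}

\begin{theorem}\label{generic}
Suppose that $\Delta_n(g)\to0$ for every function $g$ on $X$. Then the generating labelings form a dense $G_\delta$ in the space of all labelings with the metric $\mu(K\ne K')$. In particular $T$ is conjugate to $\sigma$.
\end{theorem}

\begin{proof}
The space of labelings is nonempty. It is complete, because a Cauchy sequence has a subsequence that is eventually constant at almost every point, and hence on almost every fiber. Choose $u:X\to[0,1]$ whose preimages of Borel sets give all of $\F$ modulo null sets, and put
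\[
e(K)=\inf_{m,\varphi}\big\|u-\varphi(K,K\circ T,\dots,K\circ T^{m-1})\big\|_1 ,
\]
where $m\ge1$ and $\varphi:\{0,\dots,p-1\}^m\to[0,1]$. This is the $L^1$ distance from $u$ to the $\F_K$-measurable functions with values in $[0,1]$. So $e(K)=0$ exactly when $K$ generates. For fixed $m$ and $\varphi$ the norm is an $m$-Lipschitz function of $K$, so each set $\{e<1/k\}$ is open. It is dense by Lemma~\ref{key}. Baire's theorem shows that $\{e=0\}$ is a dense $G_\delta$.
\end{proof}

\section{The isomorphism theorem}\label{iso}

It remains to prove the converse of Corollary~\ref{vwbfd}. We do so by approximating $f$ with functions on the standard endomorphism, all of which satisfy Corollary~\ref{standard}.

\begin{lemma}\label{fdvwb}
If $f:X\to R$ is tree f.d., then $f$ is tree v.w.B.
\end{lemma}

\begin{proof}
Label $B$ by the coordinate $b_0$. For $k\ge2$ apply Lemma~\ref{tower} to $B$ with $n=k$, $\eps=1/k$ and $\psi=0$, obtaining sets $E,W\subset B$. The normalized restriction $\beta_E$ of $\beta$ to $E$ is nonatomic, so there is a measure-preserving map $\theta:(E,\beta_E)\to(X,\mu)$. Since $f$ is tree adapted, $R$ contains distinct points $r_0,\dots,r_{p-1}$. Define $g_k:B\to R$ by
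\[
g_k(\sigma_vb)=f(T_v\,\theta b)\quad(b\in E,\ 0<|v|\le k),\qquad g_k(b)=r_{b_0}\quad(b\notin W).
\]
This function is tree adapted, because $W$ is a union of fibers.

Fix $m$ and let $1\le j\le k-m$. A random point of $\sigma^{-j}E$ has the form $\sigma_vb$, where $b$ has law $\beta_E$ and $v$ is an independent uniform word of length $j$. On words of length at most $m$, its $g_k$-name equals the $f$-name of $T_v\,\theta b$, and this point has law $\mu$ by \eqref{avg}. These $k-m$ disjoint sets $\sigma^{-j}E$ have total measure greater than $(1-m/k)(1-1/k)$. So, as $k\to\infty$, the law of the first $m$ levels of the $g_k$-name converges in total variation to that of the $f$-name. As $m$ is arbitrary, $\tdist(f,g_k)\to0$. By hypothesis $\tb(f,g_k)\to0$.

Now let $\lambda$ be any coupling of $\mu$ and $\beta$. The triangle inequality, applied to two independent samples from $\lambda$, gives
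\[
\Delta_n(f)\le2\int\tb_n(\T^f_x,\T^{g_k}_b)\,d\lambda(x,b)+\Delta_n(g_k).
\]
For fixed $k$ the last term tends to $0$ as $n\to\infty$, by Corollary~\ref{standard}. Hence $\liminf_n\Delta_n(f)\le2\tb(f,g_k)$ for every $k$, and so $\liminf_n\Delta_n(f)=0$. By \eqref{limsup}, $\Delta_n(f)\to0$.
\end{proof}

\begin{theorem}[Hoffman and Rudolph]\label{main}
For a uniformly $p$-to-one endomorphism $(X,T,\mu)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(X,T,\mu)$ is conjugate to the standard endomorphism $(B,\sigma,\beta)$;
\item[(b)] some generating tree adapted function is tree v.w.B.;
\item[(c)] some generating tree adapted function is tree f.d.
\end{enumerate}
When they hold, every tree adapted function on $X$ is tree v.w.B.\ and tree f.d.
\end{theorem}

\begin{proof}
By Corollary~\ref{vwbfd} and Lemma~\ref{fdvwb}, a tree adapted function is tree v.w.B.\ if and only if it is tree f.d. So (b) and (c) are equivalent. If (b) holds, Lemma~\ref{all} supplies the hypothesis of Theorem~\ref{generic}, and (a) follows. If (a) holds, every tree adapted function is tree v.w.B.\ by Corollary~\ref{standard}. This proves the last assertion, and it proves (b) because a generating labeling is a generating tree adapted function.
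\end{proof}

\end{document}
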